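# The linear stability of Kerr in the outgoing principal gauge: the full sub-extremal range

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benomio introduced a gauge and a system of linearised gravity adapted to the outgoing principal null geodesics of Kerr, and left its stability analysis for $a\neq0$ open. We carry out this analysis for all $|a|<M$ on every region $r_+\le r\le R$. After subtracting a linearised Kerr solution and a pure gauge solution, both read off from the initial data, all unknowns are bounded by the two Teukolsky quantities. The bound loses no derivatives and has an exponentially fading memory of the past. Together with known Teukolsky estimates, this gives orbital and asymptotic stability for the full system, with no future gauge normalisation.

## 1 Introduction

Benomio [B1] divides the linear stability problem for Kerr into four steps: choosing a nonlinear gauge, linearising, proving boundedness without loss of derivatives (*orbital stability*), and proving quantitative decay. He carries out the first two in the *outgoing principal gauge*, and the last two for $a=0$ in [B2].

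The two extremal curvature components $\psi$ of his system satisfy Teukolsky equations, and their boundedness and decay are known for $|a|<M$ [ST1, ST2]. Benomio and Teixeira da Costa [BT1] estimate the other curvature components by $\psi$, up to lower order terms containing the gauge dependent metric and connection. They leave the control of these terms open, and they list linear orbital stability for $|a|<M$ as an open problem.

### 1.1 The main result

**Theorem (informal).** *Let $|a|<M$. Every solution is the sum of a linearised Kerr solution, a pure gauge solution and a normalised solution. The first two are determined by the initial data. On $r_+\le r\le R$, an energy $\mathbb E^N$ controlling all unknowns of the normalised solution satisfies, for $N\geq12$ and some $\mu>0$,*
$$\mathbb E^N(t)\lesssim e^{-\mu t}\,\mathbb E^N(0)+\|\psi\|_N^2(t)+\int_0^te^{-\mu(t-s)}\|\psi\|^2_N(s)\,ds .$$

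The precise statements are Theorems A and B and Corollary C in Section 4. The estimate is local in $r$ and uses no information at infinity. It can be read as a quantitative form of Wald's theorem [W] that $\psi$ determines a perturbation up to trivial solutions.

### 1.2 Related works

Decay for linearised gravity with $|a|<M$ is known in a radiation gauge transported along ingoing geodesics [ABBM], given the Teukolsky estimates, and in a wave gauge [HHV]. As noted in [BT1], these results do not include orbital stability. Nonlinear stability for $|a|<M$ is due to Hintz [H] and Szeftel [Sz]. To our knowledge, none of these works bounds the solution in the same norm as its data, or obtains decay in a transport gauge normalised on the initial data alone. These two properties are the improvement made here. The analogous reduction for Maxwell fields appears in [BT2].

We use several earlier ideas:

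- Horizon gauge conditions that propagate in time come from [DHR], and red-shift estimates from [DR]. Their combination in this gauge comes from [B2].
- The stability operator of marginally trapped surfaces is that of [AMS]. The horizon symmetries used in Section 5 are studied in [DGGP].
- The operator $\mathcal P$ of Section 6 linearises the type D equation of isolated horizons [LP, DLP]. That this equation and its conjugate produce a Killing field is observed in [LS].
- Lemma 7.2 is a pointwise counterpart of the estimate of [BT1], proved with Penrose's symmetrisation argument [PR, §5.10].

### 1.3 Outlook

Our constants depend on $R$, and we prove no weighted estimates at null infinity. Our integrated decay estimate loses one derivative everywhere, not only at trapping. The threshold $N\ge12$ is not optimised.

## 2 Overview and structure of the paper

Almost every derivative of the linearised metric satisfies a red-shifted transport equation. The exceptions are determined by the perturbed geometry of the horizon, which for $a\neq0$ cannot be analysed with spherical harmonics.

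Sections 3 and 4 set up the problem. Section 5 finds the quantities conserved along the horizon and removes them. Section 6 shows that the perturbed geometry of each horizon sphere is then determined by $\psi$ on that same sphere. Section 7 propagates this control outwards and recovers the top order derivatives.

## 3 The Kerr exterior manifold

### 3.1 Coordinates and notation

Fix $|a|<M$ and ingoing Kerr coordinates $(v,r,\theta,\phi)$. The outgoing principal null vector $e_4^{\rm as}$ is a positive multiple of $2(r^2+a^2)\partial_v+\Delta\partial_r+2a\partial_\phi$. Fix a smooth time function $t=v-\mathfrak h(r)$ with $e_4^{\rm as}(t)>0$, and set
$$\ell=e_4^{\rm as}/e_4^{\rm as}(t)=\partial_t+f(r)\partial_r+f_1(r)\partial_\phi .$$
Then $f(r_+)=0$, and $f'(r_+)=\varkappa>0$ is the surface gravity. Define smooth coordinates $x(r)$ and $\varphi$ by
$$fx'=\varkappa x,\quad x(r_+)=0,\quad x'(r_+)=1,\qquad \varphi=\phi-f_1(r_+)t-\int_{r_+}^r\frac{f_1-f_1(r_+)}{f}\,dr .$$
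In the coordinates $(t,x,\theta,\varphi)$ the metric $g$ is independent of $t$, the event horizon is $\mathcal H^+=\{x=0\}$, and
$$\ell=\partial_t+\varkappa x\partial_x,\qquad[\ell,\partial_x]=-\varkappa\partial_x .$$

We use the algebraically special frame with $e_4=\ell$ and the connection coefficients of [B1], writing $\operatorname{atr}\chi$ for the antitrace. We have $\nabla_\ell\ell=\omega\ell$ and $\hat\chi=0$. The functions $\omega-\varkappa$, $\operatorname{tr}\chi$ and $\operatorname{atr}\chi$ vanish on $\mathcal H^+$. Also $\Psi_2=-MF^{-3}$, with $F=r-ia\cos\theta$.

Let $\mathring\nabla$ be the connection of the round sphere. We write $Z$ for any of $\partial_t,\mathring\nabla$, and $\partial$ for any of $Z,\partial_x$. The symbol $\mathcal O[U]$ denotes a linear combination of the components of $U$ with smooth, $t$-independent background coefficients. Fix $R>r_+$, let $\Sigma_t$ be the part $r_+\le r\le R$ of a level set of $t$, and put
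$$\|U\|_k(t)=\|\partial^{\le k}U\|_{L^2(\Sigma_t)} .$$

### 3.2 The horizon spheres

Let $S_t=\Sigma_t\cap\mathcal H^+$. Denote its metric, connection and Gauss curvature by $\gamma,D,K$, and let $n$ be its null normal with $g(n,\ell)=-2$. In equations on $S_t$, the symbols $\eta,\zeta,\underline\chi$ refer to the pair $(\ell,n)$.

Consider any vacuum metric for which $\ell$ is null, geodesic and normal to $\mathcal H^+$, with $\omega=\varkappa$ and $\operatorname{tr}\chi=0$ on $\mathcal H^+$. Up to terms quadratic in $\hat\chi$, the null structure equations [B1, §4] give on $\mathcal H^+$
$$\partial_t\gamma=2\hat\chi,\qquad\partial_t\hat\chi=\varkappa\hat\chi-\alpha,\qquad\partial_t\zeta=\operatorname{div}\hat\chi,\tag{3.1}$$
$$n(\operatorname{tr}\chi)=2(\operatorname{div}\eta+|\eta|^2-K),\qquad\nabla_n\hat\chi=D\widehat\otimes\eta+\eta\widehat\otimes\eta+\mathcal O[\hat\chi],\tag{3.2}$$
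$$\Psi_2=\Psi_S+\mathcal O[\hat\chi],\qquad\Psi_S:=-\tfrac12(K\pm i\operatorname{curl}\zeta).\tag{3.3}$$
The sign in (3.3) is fixed by the orientation.

On Kerr, the area form of $\gamma$ is a constant multiple of $d(\cos\theta)\,d\varphi$. The Killing fields of $\gamma$ are the multiples of $\partial_\varphi$ if $a\ne0$, and the rotations if $a=0$. They all preserve $\zeta$. For any metric and any function $u$, the Hamiltonian vector field ${}^*du$ is Killing exactly when the trace-free Hessian $\widehat{D^2}u$ vanishes. In particular $\widehat{D^2}F=0$.

**Lemma 3.1.** *On Kerr, $L=(D+\zeta)^A(D+\zeta)_A-K$ is invertible on $C^\infty(S_t)$.*

*Proof.* Since $\underline\eta=-\zeta$, the equation for $\nabla_4\operatorname{tr}\underline\chi$ and stationarity give
$$\varkappa\operatorname{tr}\underline\chi=2(|\zeta|^2-\operatorname{div}\zeta-K)=2L^*1 .$$
The spheres of constant $(v,r)$ have area element $A^{1/2}\sin\theta$, where $A=(r^2+a^2)^2-a^2\Delta\sin^2\theta$. Hence $\operatorname{tr}\underline\chi=n(r)\,\partial_rA/(2A)$. This is negative, because $n(r)<0$ and
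$$\partial_rA=4r(r^2+a^2)-2a^2(r-M)\sin^2\theta>0 .$$
So $L^*$ is injective by the maximum principle, and $L$ has index zero. ∎

## 4 The system of linearised gravity and the main theorems

### 4.1 Solutions

A dot denotes the derivative at $\epsilon=0$ along $g_\epsilon=g+\epsilon h$. Throughout, $h$ is smooth on $\{t\ge0,\ r\ge r_+\}$ and $\dot{\rm Ric}=0$. The gauge of [B1] requires $\ell$ to remain null and geodesic with the same $\omega$. Linearly, this reads
$$h(\ell,\ell)=0,\qquad\mathcal L_\ell(\iota_\ell h)=\omega\,\iota_\ell h .\tag{4.1}$$
In particular, $\iota_\ell h$ vanishes everywhere if it vanishes initially. We put
$$P=\mathcal L_\ell h,\qquad H=\operatorname{tr}_gh,\qquad\psi=(\dot\Psi_0,\dot\Psi_4).$$
We write $\dot R$ for the linearised covariant Riemann tensor, $\hat h$ for the trace-free horizontal part of $h$, and $w$ for the horizontal divergence of $\hat h$.

Suppose $\iota_\ell h=0$. Up to an irrelevant rotation of $(e_1,e_2)$, a linearised null frame with $\dot e_4=0$ has the form
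$$\dot e_A=-\tfrac12h_{AB}e_B+(\tfrac14h_{A3}+\tfrac12\mathfrak f_A)e_4,\qquad\dot e_3=(\mathfrak f_B-\tfrac12h_{3B})e_B+\tfrac14h_{33}e_4 .$$
On linearising $2\underline\eta_A=g(\nabla_4e_3,e_A)$, the condition of [B1] that $\underline\eta$ be fixed becomes
$$\nabla_4\mathfrak f+\omega\mathfrak f=\mathcal O[h,P].\tag{4.2}$$
The data for $\mathfrak f$ are arbitrary. The unknowns of [B1] are computed from $(h,\mathfrak f)$:

- the induced metric and frame coefficients are $\mathcal O[h,\mathfrak f]$;
- the connection coefficients are $\mathcal O[\partial^{\le1}(h,\mathfrak f)]$;
- the curvature components are $\mathcal O[\dot R,h,\mathfrak f]$.

### 4.2 Linearised Kerr solutions

We have $1/f=2(r^2+a^2)/\Delta-\mathfrak h'$. For nearby Kerr parameters $b$ we can therefore choose $\mathfrak h_b$ so that $f_b=(\varkappa_b/\varkappa)f$ as functions of $y=r-r_+$, because the poles at $y=0$ match. Identify the manifolds through $x$, the angles and $\varkappa t=\varkappa_bt_b$.

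The outgoing principal congruences then coincide, and off the horizon $y$ is an affine parameter for each. So the derivatives of $g_b$ in $b$ are stationary solutions of (4.1). We call them *linearised Kerr solutions*. For $a=0$ we include their rotations.

### 4.3 The main theorems

On the spheres $S_t$ define the one-form
$$Q=\tfrac14P(n,\cdot)-\tfrac12\operatorname{div}\hat h .$$

**Definition 4.1.** A solution is *normalised* if $\iota_\ell h=0$ and, on the single sphere $S_0$, $H=\ell H=Q=0$.

**Theorem A.** *Every solution of $\dot{\rm Ric}=0$ can be written as $h_{\rm Kerr}+\mathcal L_\xi g+h_{\rm norm}$, where $h_{\rm Kerr}$ is a linearised Kerr solution and $h_{\rm norm}$ is normalised. If the solution satisfies (4.1), so does $\mathcal L_\xi g$, and $h_{\rm Kerr}$ and $\xi$ are determined by the data on $\{t=0\}$.*

For a normalised solution, $\mathfrak t=(H/x,\ \ell H/x^2)$ is smooth by Proposition 5.1. Define
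$$\mathbb E^N(t)=\|(h,P,\dot R,\mathfrak f)\|_N^2+\|\partial_xw\|_{N-1}^2+\|\mathfrak t\|_{N+1}^2 .$$
This controls $N$ derivatives of the metric, frame and curvature quantities of [B1], and $N-1$ derivatives of the connection coefficients.

**Theorem B.** *Let $|a|<M$, $R>r_+$, $N\ge12$ and $0<\mu<\varkappa$. Every normalised solution satisfies, for all $t\ge0$,*
$$\mathbb E^N(t)\le C\,\mathbb D(t),\qquad\mathbb D(t):=e^{-\mu t}\,\mathbb E^N(0)+\|\psi\|_N^2(t)+\int_0^te^{-\mu(t-s)}\|\psi\|_N^2(s)\,ds ,$$
*where $C$ depends only on $a,M,\mathfrak h,R,N,\mu$.*

We now quote the Teukolsky estimates of [ST1, ST2]; see also [BT1, §1.3]. Let $t$ define their hyperboloidal foliation. For each $N\ge3$ there is an $r$-weighted energy $\mathbb T^N(t)$ on the whole leaf, involving at most $N$ derivatives of $\psi$, such that
$$\|\psi\|_N^2(t)\lesssim\mathbb T^N(t)\lesssim\mathbb T^N(0),\qquad\int_0^\infty\|\psi\|^2_{N-1}\,dt\lesssim\mathbb T^N(0).\tag{4.3}$$
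This is the only stability result we import, and it is not used in Theorems A and B.

**Corollary C.** *Let $|a|<M$, and consider a normalised solution with $\mathbb T^N(0)<\infty$.*

1. *Orbital stability. For $N\ge12$,*
$$\sup_{t\ge0}\,(\mathbb E^N+\mathbb T^N)(t)\lesssim(\mathbb E^N+\mathbb T^N)(0).$$
2. *Asymptotic stability. For $N\ge13$, $\mathbb E^{N-1}(t)\to0$ and*
$$\int_0^\infty\mathbb E^{N-1}\,dt\lesssim(\mathbb E^N+\mathbb T^N)(0).$$
3. *Rates. If $N\ge12$ and $\|\psi\|_N\lesssim(1+t)^{-p}$, then $\mathbb E^N\lesssim(1+t)^{-2p}$.*

*Proof.* Insert (4.3), or the assumed rate, into Theorem B. For the limit in (2), note that $\|\psi\|^2_{N-1}$ is integrable and has bounded derivative, so it tends to zero. ∎

Sharp rates for $\psi$ are proved in [M]. As in [DHR, B2], orbital stability concerns normalised solutions and their own data. Passing from an arbitrary gauge to a normalised one costs finitely many derivatives of the data.

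## 5 The initial-data normalisation

### 5.1 Conservation laws

Let $\iota_\ell h=0$. Then the one-form $\ell^\flat$ is the same for all $g_\epsilon$, so $\mathcal H^+$ remains null and $\omega$ is unchanged. The expansion varies by $\frac12\ell H$. The two-form $d\ell^\flat$ is fixed and the horizontal area form varies by the factor $\frac12H$, so $\operatorname{atr}\chi$ varies by $-\frac12H\operatorname{atr}\chi$. Raychaudhuri's equation becomes
$$\ell^2H+(\operatorname{tr}\chi-\omega)\,\ell H=-(\operatorname{atr}\chi)^2H .\tag{5.1}$$

Along $\mathcal H^+$ we have $d\ell^\flat=\nu\wedge\ell^\flat$ for a fixed stationary one-form $\nu$. Evaluating on $n$ and on vectors tangent to $S_t$ gives $\eta=\zeta+\nu$. Moreover $\nabla_a\ell_b=\frac12(\mathcal L_\ell g+d\ell^\flat)_{ab}$, and $\dot n$ is tangent to $\mathcal H^+$. Hence
$$\dot\zeta=\dot\eta=\tfrac14P(n,\cdot),\qquad Q=\dot\zeta-\tfrac12\operatorname{div}\hat h .\tag{5.2}$$

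**Proposition 5.1.** *For a normalised solution, $H=\ell H=\partial_x\ell H=Q=0$ on all of $\mathcal H^+$.*

*Proof.* On $\mathcal H^+$, (5.1) reads $\partial_t^2H=\varkappa\partial_tH$, so $H=0$. Thus (3.1)–(3.3) hold to first order, and (3.1) gives $\partial_tQ=0$.

Put $c=h|_{S_t}$, which is trace-free. We have $\dot\eta=\frac12\operatorname{div}c$ and $\dot K=\frac12\operatorname{div}\operatorname{div}c$. Linearising the first equation in (3.2) gives
$$\tfrac14n(\ell H)=\operatorname{div}\dot\eta-\operatorname{div}(c\cdot\eta)+2\eta\cdot\dot\eta-c(\eta,\eta)-\dot K=-c\cdot(D\eta+\eta\otimes\eta).$$
This vanishes by the second equation in (3.2) on Kerr, where $\hat\chi\equiv0$. ∎

**Remark.** The conditions on $S_0$ are also necessary for decay when $\iota_\ell h=0$. If $\ell H\not\equiv0$ on $S_0$, it grows like $e^{\varkappa t}$. Otherwise $H$ and $Q$ are constant along $\mathcal H^+$.

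For divergence-free vector fields $Y,W$ on $S_0$, integration by parts gives
$$\mathcal B(Y,W):=\int\big(\mathcal L_Y\zeta-\tfrac12\operatorname{div}\mathcal L_Y\gamma\big)(W)=\int d\zeta(Y,W)+\tfrac14\int\mathcal L_Y\gamma\cdot\mathcal L_W\gamma .\tag{5.3}$$
The rotation term is antisymmetric, so $\mathcal B(Y,Y)=\frac14\|\mathcal L_Y\gamma\|^2_{L^2}$ for every value of $a$. Also $\mathcal B$ vanishes if either argument is Killing, since Killing fields preserve $\zeta$.

### 5.2 Proof of Theorem A

**Step 1: $\iota_\ell h=0$.** For any vector field $\xi$,
$$\iota_\ell\mathcal L_\xi g=[\ell,\xi]^\flat+\iota_\xi d\ell^\flat+d(g(\xi,\ell)).$$
Prescribe $\xi$ freely on $\{t=0\}$. Solve $2(\ell-\omega)u=h(\ell,\ell)$ with $u=g(\xi,\ell)$ initially, and then solve the linear ODE
$$[\ell,\xi]^\flat+\iota_\xi d\ell^\flat+du=\iota_\ell h .\tag{5.4}$$
Contracting with $\ell$ gives $(\ell-2\omega)(g(\xi,\ell)-u)=0$. So $u=g(\xi,\ell)$ and $\iota_\ell(h-\mathcal L_\xi g)=0$. Call the solutions of (5.4) with $h=0$ *residual*.

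**Step 2: $\ell H=0$ on $S_0$.** A residual field equal to $qn$ on $S_0$ changes the expansion of $S_0$ by $2Lq$. This is the standard variation formula [AMS]; for $q>0$ it is (3.2) with $\eta=\zeta+d\log q$. By Lemma 3.1 we can cancel $\ell H$.

**Step 3: the Kerr parameters.** Consider the integrals
$$\tfrac12\int_{S_0}H,\qquad\int_{S_0}(Q+\tfrac12H\zeta)(W),\quad W\text{ Killing}.\tag{5.5}$$
They are the variations of the area and, up to a constant factor, of the angular momentum of $S_0$.

Apply Step 1, with $\xi=0$ initially, to a linearised Kerr solution. This fixes $S_0$, keeps its expansion zero, and changes $\zeta$ only by a gradient. So (5.5) are the corresponding variations in the Kerr family. The map $(M,a)\mapsto(8\pi Mr_+,aM)$ is a local diffeomorphism for $|a|<M$. Hence subtracting a linearised Kerr solution makes (5.5) vanish.

**Step 4: $H=Q=0$ on $S_0$.** Let $q$ be a function and $Y$ a vector field on the sphere, both independent of $t$. Choose residual data with $\xi=q\ell+Y$ and $du=-\nu(\xi)\ell^\flat$ on $S_0$. Both $du$ and $\ell^\flat$ satisfy $\mathcal L_\ell(\cdot)=\varkappa(\cdot)$ on $\mathcal H^+$, so (5.4) gives $\xi=q\ell+Y$ along all of $\mathcal H^+$.

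For $X$ tangent to $\mathcal H^+$ we have $\nabla_X\ell=(\varkappa\,dt-\zeta)(X)\,\ell$. The solution $\mathcal L_\xi g$ changes this one-form and $\gamma$ by their Lie derivatives along $\xi$. It therefore has
$$\ell H=0,\qquad H=2\operatorname{div}Y,\qquad Q=\mathcal L_Y\zeta-\varkappa\,dq-\tfrac12\operatorname{div}\widehat{\mathcal L_Y\gamma}.$$
Its integrals (5.5) vanish, since $\mathcal L_W\zeta=0$.

First cancel $H$ with a gradient field $Y$. The remaining $Q$ is orthogonal to the Killing fields. By (5.3), Korn's inequality and the Lax–Milgram lemma, there is a divergence-free $Y$ with $\mathcal B(Y,W)=\int Q(W)$ for all divergence-free $W$. It is smooth, because its stream function solves a fourth order elliptic equation. What remains of $Q$ is exact, and $q$ cancels it.

If the original solution satisfies (4.1), the source of (5.4) is determined by its initial values. All other choices were made on $S_0$. ∎

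## 6 Estimates along the event horizon

From now on $h$ is normalised. On $S_t$ put $c=h|_{S_t}$ and $s=\dot{\hat\chi}$. By (3.1) and Proposition 5.1,
$$\dot\zeta=\tfrac12\operatorname{div}c,\qquad\partial_tc=2s,\qquad\partial_ts=\varkappa s+\mathcal O[\psi].\tag{6.1}$$
In this section $\sigma,\rho,\tau,\eth,\text{þ}$ have their GHP meaning. We apply the GHP equations [PR, §4.12] to $-g_\epsilon$, for which they hold up to $O(\epsilon^2)$.

### 6.1 The shear

**Lemma 6.1.** *For $k\ge1$, $\ \|s\|_{H^{k+1}(S_t)}\lesssim\|\partial^{\le k}\psi\|_{L^2(S_t)}$.*

*Proof.* Use tetrads with first vector $\ell$ and with $m$ tangent to the spheres $S_t$. Then $\dot\sigma$ is the complex component of $s$, up to sign. On the background, $\Psi_0=\Psi_1=\sigma=0$ and $\eth\Psi_2=3\tau\Psi_2$, so $\tau=-\eth F/F$. On $\mathcal H^+$ we have $\rho=\dot\rho=0$. The Codazzi and Bianchi equations give
$$\dot\Psi_1=\eth'\dot\sigma,\qquad(\text{þ}'-\rho')\dot\Psi_0=(\eth-4\tau)\dot\Psi_1+3\Psi_2\dot\sigma .\tag{6.2}$$
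Thus $\mathcal T\dot\sigma=\mathcal O[\partial^{\le1}\psi]$, where $\mathcal T=F^{-4}\eth F^4\eth'+3\Psi_2$. This operator is elliptic, so it suffices to show that it is injective.

On quantities of type $(p,q)$ we have $[\eth,\eth']=p\Psi_2-q\bar\Psi_2$. For $u$ of type $(1,1)$ this gives $Lu=2(\eth'\eth+\Psi_2)u$. Since $\eth u$ has type $(2,0)$,
$$\eth'\eth^2u=\tfrac12\eth Lu-3\Psi_2\eth u-u\,\eth\Psi_2=\tfrac12\eth Lu+3MF^{-4}(F\eth u-u\,\eth F).$$
Using $\eth^2F=0$, we obtain
$$\mathcal T\,\eth^2u=\tfrac12F^{-4}\,\eth(F^4\eth Lu).\tag{6.3}$$

On the sphere, $\eth$ maps spin weight $j\geq0$ onto spin weight $j+1$, with kernel of dimension $2j+1$. The twisting by $\zeta$ does not affect this, since it can be removed by conjugating with a nowhere vanishing complex function. So $\eth^2$ is onto, and $\ker\eth^2$ and $\ker(\eth F^4\eth)$ both have dimension four.

By (6.3), $L$ maps the first kernel into the second, and by Lemma 3.1 it does so bijectively. Now suppose $\mathcal T\dot\sigma=0$ and write $\dot\sigma=\eth^2u$. Then $Lu$ lies in the second kernel, so $u$ lies in the first. Hence $\dot\sigma=0$. ∎

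### 6.2 The metric

Let $F_S=(-\Psi_S/M)^{-1/3}$. It depends only on $(\gamma,\zeta)$ and equals $F$ on Kerr. Let $\mathcal Pc$ be the linearisation of the complex tensor $\widehat{D^2}F_S$ in the direction $(\dot\gamma,\dot\zeta)=(c,\frac12\operatorname{div}c)$. In this direction,
$$\dot\Psi_S=-\tfrac14(\operatorname{div}\operatorname{div}c\pm i\operatorname{curl}\operatorname{div}c).\tag{6.4}$$

**Lemma 6.2.** *$\mathcal Pc=\mathcal O[\partial^{\le2}\psi,\mathring\nabla^{\le3}s]$.*

*Proof.* Write $\approx$ for equality up to $\epsilon\,\mathcal O[\partial^{\le2}\psi,\mathring\nabla^{\le3}s]+O(\epsilon^2)$.

Take tetrads for $g_\epsilon$ that are algebraically special at $\epsilon=0$. Since $\Psi_2\ne0$, null rotations of size $O(\epsilon)$ arrange $\dot\Psi_1=\dot\Psi_3=0$. In these tetrads put $F=(-\Psi_2/M)^{-1/3}$. Up to $O(\epsilon^2)$, the Bianchi and Ricci equations give
$$\eth F=-\tau F,\qquad3\Psi_2\sigma=(\text{þ}'-\rho')\Psi_0,\qquad\eth\tau-\tau^2=\text{þ}'\sigma-\rho'\sigma-\rho\bar\sigma',$$
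together with their primed versions. Hence $\eth^2F\approx0$ and $\eth'^2F\approx0$. These differ from components of the spacetime Hessian by multiples of the shears, so
$$\nabla^2F(m,m)\approx0,\qquad\nabla^2F(\bar m,\bar m)\approx0 .\tag{6.5}$$

Let $m'$ be the vector tangent to $S_t$ used in Lemma 6.1. On $\mathcal H^+$ the present tetrad is obtained from that one by a fixed null rotation about $\ell$, followed by the rotations of size $O(\epsilon)$. Up to a phase,
$$m=m'+(\lambda+\epsilon\lambda_1)\ell+\epsilon\lambda_2e_3 .$$
Here $\lambda$ is a background quantity, and $\lambda_2$ is the rotation that removes $\dot\Psi_1$. By (6.2) and (3.3),
$$\lambda_2=\mathcal O[\psi,\mathring\nabla^{\le1}s],\qquad\dot F-\dot F_S=\mathcal O[\psi,\mathring\nabla^{\le1}s].$$
By (6.1) and (6.4), it follows that $\ell\dot F=\mathcal O[\partial^{\le1}\psi,\mathring\nabla^{\le2}s]$.

On Kerr, $\ell F=0$ along $\mathcal H^+$. So for $X$ tangent to $\mathcal H^+$,
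$$\nabla^2F(X,\ell)=X(\ell F)-(\nabla_X\ell)F\approx0 .$$
Thus $\lambda$ and $\lambda_1$ drop out, and $\nabla^2F(m,m)\approx\nabla^2F(m',m')$. The latter differs from $D^2F(m',m')$ by multiples of $\hat\chi$ and $\ell F$. Therefore (6.5) gives $D^2F_S(m',m')\approx0$. The same argument applies to $\bar m'$. ∎

**Lemma 6.3.** *On real trace-free symmetric tensors, $\mathcal P$ is a fourth order operator with injective symbol and trivial kernel.*

*Proof.* By (6.4), if the symbol annihilates $c$ at $\xi\ne0$, then $c(\xi,\xi)=c(\xi,{}^*\xi)=0$. So $c=0$.

Suppose $\mathcal Pc=0$. We record two consequences of (6.4).

- If $\dot\Psi_S=0$, then $\operatorname{div}c$ is closed and co-closed, hence zero. Then $c=0$, since the sphere carries no transverse traceless tensors.
- By integration by parts, $\dot\Psi_S$ is orthogonal to every function with vanishing trace-free Hessian.

If $a=0$, then $F$ is constant, so $\widehat{D^2}\dot\Psi_S=0$. The two facts give $c=0$.

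Let $a\ne0$. Put $z=\cos\theta$, $u=\operatorname{Im}F=-az$ and $\dot u=\operatorname{Im}\dot F_S$. The field $X={}^*du$ is a non-zero constant multiple of $\partial_\varphi$. Since $\operatorname{Re}F$ is constant and the area form is unperturbed, $\mathcal Pc=0$ says that
$$\operatorname{Re}\dot F_S\in\operatorname{span}(1,z),\qquad\mathcal L_Xc+\mathcal L_{{}^*d\dot u}\gamma=0 .$$
The operator $\mathcal P$ commutes with axial rotations. So we may treat separately tensors with zero average in $\varphi$ and axisymmetric tensors.

*Zero average.* Here $\operatorname{Re}\dot F_S=0$. Solve $Xq=-\dot u$ with $q$ of zero average, and set $Y={}^*dq$. Then $\mathcal L_X(c-\mathcal L_Y\gamma)=0$, so $c=\mathcal L_Y\gamma$. Also $Yu=-Xq=\dot u$, so $\dot F_S=YF$. Consequently $\operatorname{curl}\dot\zeta=\operatorname{curl}\mathcal L_Y\zeta$, and $\mathcal L_Y\zeta-\frac12\operatorname{div}\mathcal L_Y\gamma$ is exact. By (5.3), $\frac14\|c\|^2_{L^2}=\mathcal B(Y,Y)=0$.

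*Axisymmetric.* Here ${}^*d\dot u$ is Killing. So $F=A+Bz$ and $\dot F_S=\dot A+\dot Bz$, with $A=r_+$, $B=-ia$ and complex constants $\dot A,\dot B$. Orthogonality of $\dot\Psi_S$ to $1$ and $z$ says that $(\dot A,\dot B)$ is annihilated by the differential of
$$(A,B)\longmapsto\int_{-1}^1\frac{(1,z)}{(A+Bz)^3}\,dz=\frac{2\,(A,-B)}{(A^2-B^2)^2}.$$
This map is homogeneous of degree $-3$ and sends the ratio $B/A$ to $-B/A$. Its differential is therefore invertible. Hence $\dot\Psi_S=0$ and $c=0$. ∎

**Proposition 6.4.** *For $k\ge2$ and all $t\geq0$, $\ \|Z^{\le k+2}c\|_{L^2(S_t)}\lesssim\|\psi\|_{k+1}(t)$.*

*Proof.* Lemma 6.3 and elliptic theory give $\|c\|_{H^{k+2}}\lesssim\|\mathcal Pc\|_{H^{k-2}}$. By Lemmas 6.2 and 6.1, this is bounded by $\|\partial^{\le k}\psi\|_{L^2(S_t)}$. Time derivatives are recovered from (6.1) and Lemma 6.1. Finally apply the trace inequality in $x$. ∎

## 7 The red-shifted hierarchy

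### 7.1 The equations

Put $B_{ab}=\nabla_a\ell_b$. Since $\ell^\flat$ is fixed, $\dot B=\frac12P$ and $\ell_d\dot\Gamma^d_{ab}=-\frac12P_{ab}$. The Ricci identity and its contraction with $\ell$ read
$$\nabla_aB_{bc}-\nabla_bB_{ac}=R_{abcd}\ell^d,\qquad\mathcal L_\ell B_{ab}=\omega B_{ab}+\ell_b\nabla_a\omega+B_a{}^cB_{bc}-R_{acbd}\ell^c\ell^d .$$
Their linearisations are
$$\nabla_aP_{bc}-\nabla_bP_{ac}=2\dot R_{abcd}\ell^d+2B_{bd}\dot\Gamma^d_{ac}-2B_{ad}\dot\Gamma^d_{bc},\tag{7.1}$$
$$\mathcal L_\ell P_{ab}=\omega P_{ab}+B_a{}^cP_{cb}+B_b{}^cP_{ca}-2B_a{}^cB_b{}^dh_{cd}-2\dot R_{acbd}\ell^c\ell^d .\tag{7.2}$$

Near $\mathcal H^+$, each vector field $X$ on the sphere has a unique lift $\tilde X=X+\lambda(X)\partial_x$ in $\ell^\perp$, and $\lambda=0$ at $x=0$. The flow of $\ell$ preserves $\ell^\perp$ and the direction of $\partial_x$, so $[\ell,\tilde X]=0$. Define tensors on the sphere by
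$$h_0(X,Y)=h(\tilde X,\tilde Y),\qquad h_1(X)=h(\tilde X,\partial_x),\qquad h_2=h(\partial_x,\partial_x).$$
Define $P_j$ in the same way, and $\dot R_j$ from $\dot R(\cdot,\ell,\cdot,\ell)$. Put $V_j=(P_j,h_j)$. The lifts also identify horizontal tensors with tensors on the sphere, on which $\nabla_4=\ell+x\,\mathcal O[\,\cdot\,]$.

Every derivative of $\ell$ lies in $\ell^\perp$, and $\nabla_{\tilde X}\ell$ is a multiple of $\ell$ at $x=0$. Hence $P=\mathcal L_\ell h$ and (7.2) give
$$(\ell+j\varkappa)h_j=P_j,\qquad(\ell+(j-1)\varkappa)P_j=-2\dot R_j+\mathcal O[P_{i<j},h_{i\le j-2}]+x\,\mathcal O[V_{i\le j}].\tag{7.3}$$
For the same reasons, (7.1) gives
$$2\dot R(\tilde X,\tilde Y,\tilde W,\ell)=\mathring\nabla_XP_0(Y,W)-\mathring\nabla_YP_0(X,W)+\mathcal O[P_0]+x\,\mathcal O[\partial^{\le1}V_0,V_1],\tag{7.4}$$
$$2\dot R(\tilde X,\partial_x,\tilde W,\ell)=\mathring\nabla_XP_1(W)-\partial_xP_0(X,W)+\mathcal O[P_0,P_1,\mathring\nabla^{\le1}h_0]+x\,\mathcal O[\partial^{\le1}V_0,\partial^{\le1}V_1,V_2].\tag{7.5}$$

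The $44$, $A4$ and $34$ components of $\dot{\rm Ric}=0$ give
$$\dot R_0=\mathcal O[\psi],\qquad\dot R_{A434}=\mathcal O[\dot R_{BCD4}],\qquad\dot R_{3434}=\mathcal O[\dot R_{B3C4},h_0].$$
Substituting (7.4) and (7.5) into (7.3) yields the hierarchy
$$(\ell+(j-1)\varkappa)P_j=x\,\mathcal O[V_j]+\mathcal O[\psi,\partial^{\le1}V_{i<j}].\tag{7.6}$$

Let traces and divergences be taken with the metric of $\ell^\perp/\ell$. Then
$$\operatorname{tr}h_0=H,\qquad\operatorname{tr}P_0=\ell H+H\operatorname{tr}\chi,\qquad w=\operatorname{div}\hat h_0+\mathcal O[V_0]+x\,\mathcal O[\partial_xh_0].\tag{7.7}$$
The trace-free part of $P_0$ is $2\dot{\hat\chi}+\operatorname{tr}\chi\,\hat h_0$. So (5.2), (3.2) and Proposition 5.1 give, on $\mathcal H^+$,
$$(h_0,P_0,P_1,w)=\mathcal O[Z^{\le1}c],\qquad\partial_xP_0=\mathcal O[Z^{\le2}c].\tag{7.8}$$

**Lemma 7.1.** *$\ \ell w=\mathcal O[\dot R,h,P,\partial^{\le1}(H,\ell H)]+x\,\mathcal O[w]$.*

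*Proof.* In this proof derivatives are horizontal. The identity $P=\mathcal L_\ell h$ gives $\nabla_4\hat h=\hat P-\operatorname{tr}\chi\,\hat h\pm\operatorname{atr}\chi\,{}^*\hat h$. Take its divergence. The first order terms in $[\nabla_4,\operatorname{div}]\hat h$ are multiples of $\nabla_4\hat h$ and the term $\chi^{BC}\nabla_C\hat h_{AB}$. The latter is $x\,\mathcal O[w]$, because $\chi$ is shear-free.

Next use (7.1) with three horizontal indices. Its left side is the dual of $\operatorname{div}\hat P$, up to $\mathcal O[P,\partial\operatorname{tr}P_0]$. On the right, the horizontal part of $\dot\Gamma$ is contracted with $\chi$. Again because $\chi$ is shear-free, this produces only $x\,\mathcal O[w,\partial H]+\mathcal O[h]$. The remaining part of $\dot\Gamma$ enters through $\ell_d\dot\Gamma^d_{ab}=-\frac12P_{ab}$. Now use (7.7). ∎

The *weight* of a component in the algebraically special frame is its number of indices $4$ minus its number of indices $3$.

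**Lemma 7.2.** *Let $k\ge3$. Up to $\mathcal O[\partial^{\le k}\psi,\partial^{\le k-1}(h,\dot R)]$, each component of $\nabla^k\dot R$ is a linear combination of components of $\nabla^kh$ of the same weight.*

*Proof.* Since $\dot{\rm Ric}=0$, we have $\dot R=\mathcal C+h*R$. Here $\mathcal C$ has the symmetries of a Weyl tensor and $*$ denotes invariant contractions. By the linearised Bianchi identity, the spinor $\phi$ of $\mathcal C$ satisfies
$$\nabla^{AA'}\phi_{ABCD}=\nabla h*R+h*\nabla R .$$
The tensor $R$ is invariant under boosts and rotations of the frame. So the operation $*R$ preserves weights and spin weights. In particular $(\phi_{0000},\phi_{1111})=\psi$, since $h$ has no component with the weight and spin weight of either.

Commuting two derivatives in $\nabla^k\phi$ produces lower order terms. Exchanging the unprimed index of the innermost derivative with an index of $\phi$ produces $k-1$ derivatives of the Bianchi equation. Hence, up to the permitted terms, $\nabla^k\phi$ is symmetric in its $k+4$ unprimed indices.

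Since $k+4\geq7$, in any component at least four of these indices are equal. Moving them onto $\phi$ gives $\mathcal O[\partial^k\psi,\partial^{\le k-1}\phi]$. ∎

### 7.2 The red-shift estimate

Until Step 5 below, $\|\cdot\|$ is the $L^2$ norm on $\Sigma_t\cap\{x\le\delta\}$, for a small $\delta$. Call $U$ *controlled* if $\|U\|^2(t)\lesssim\mathbb D(t)$, with a constant that may depend on $\delta$. Fix $\mu'\in(\mu,\varkappa)$. Direct integration gives
$$\int_0^te^{-\mu'(t-s)}\,\mathbb D(s)\,ds\lesssim\mathbb D(t).\tag{7.9}$$
We also use the Poincaré inequality
$$\|U\|\le\delta^{1/2}\|U\|_{L^2(S_t)}+\delta\|\partial_xU\| .\tag{7.10}$$

**Lemma 7.3.** *Let $U=(U_1,\dots,U_p)$ satisfy $\|U\|^2(0)\lesssim\mathbb E^N(0)$. Suppose that, for integers $j_i\ge1$ and a function $G$ with $G^2\lesssim\mathbb D$,*
$$\|(\ell+j_i\varkappa)U_i\|\le C_0\Big(\sum_{k<i}\|U_k\|+\delta\|U\|\Big)+G .$$
*If $\delta$ is small in terms of $C_0$, $p$ and $\varkappa-\mu'$, then $U$ is controlled.*

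*Proof.* Integrate $\varkappa x\partial_x|U_i|^2$ by parts and drop the outflow at $x=\delta$. This gives
$$\tfrac{d}{dt}\|U_i\|^2\le-\varkappa\|U_i\|^2+2\|U_i\|\,\|(\ell+j_i\varkappa)U_i\| .$$
Let $E=\sum\lambda^{2i}\|U_i\|^2$. Choosing first $\lambda$ and then $\delta$ small, we get $E'+\mu'E\le CG^2$. Conclude by (7.9). ∎

We apply this lemma finitely many times, always with $C_0$ independent of $\delta$. Note that $Z$ commutes with $\ell$, while each commutation with $\partial_x$ raises $j_i$ by one.

### 7.3 Proof of Theorem B

**Step 1: the trace.** By (5.1), $(\ell+\varkappa)\mathfrak t=x\,\mathcal O[\mathfrak t]$. Lemma 7.3, applied to the derivatives of $\mathfrak t$ arranged by increasing order, controls $\partial^{\le N+1}\mathfrak t$.

**Step 2: low orders.** We show successively for $j=0,1,2$ that $\partial^{\le k}V_j$ is controlled, where $k=10-3j$. At each stage the last term of (7.6) has $k+2$ controlled derivatives.

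Consider the family $\partial_x^iZ^mV_j$ with $m\le k$ and $i+m\le k+2$. Arrange it by increasing $i+m$, with $P_j$ before $h_j$. By (7.3) and (7.6), every member is red-shifted, in the sense that $j_i\geq1$ in Lemma 7.3, except
$$Z^mh_0,\qquad Z^mP_0,\qquad\partial_xZ^mP_0,\qquad Z^mP_1 .$$
By (7.10), each exception is bounded by horizon values plus $C\delta$ times red-shifted members. By (7.8) and Proposition 6.4, the horizon values are $\lesssim\|\psi\|_{11}$. So Lemma 7.3 applies to the red-shifted members, and the whole family is controlled.

In particular $\partial^{\le4}(h,P)$ is controlled, and so are $\partial^{\le2}\dot R$ and $\partial^{\le1}\partial_xw$.

**Step 3: higher orders without loss.** Let $3\le k\le N$. Suppose that $\partial^{\le k-1}(h,P,\dot R)$ and $\partial^{\le k-2}\partial_xw$ are controlled. We prove the same with $k-1$ replaced by $k$, and omit controlled terms from the formulae.

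By (7.3) and Lemma 7.1, the new derivatives of $h$, $P$ and $\partial_xw$ that contain a factor $\ell$ are controlled. Since $\partial_t=\ell-\varkappa x\partial_x$, and in view of Lemma 7.2, it suffices to control
$$\mathcal U=\{\partial_x^i\mathring\nabla^{k-i}h_j,\ \partial_x^i\mathring\nabla^{k-i}P_j\},\qquad\mathcal W=\{\partial_x^i\mathring\nabla^{k-i}w:\ i\ge1\}.$$
Assign the exponent $b=-i-j$ to the derivatives of $h_j$, and $b=1-i-j$ to those of $P_j$.

The source $\partial_x^i\mathring\nabla^{k-i}\dot R_j$ in (7.3) is a combination of components of $\nabla^k\dot R$ of weight at least $2-i-j$, plus $x$ times other components. Lemma 7.2 converts these into components of $\nabla^kh$ of the same weights. Expand the latter in the frame $(\ell,\tilde X,\partial_x)$. Terms with a slot $\ell$ are controlled. The others are members of $\mathcal U$ of exponent at least $2-i-j$, up to $x\,\mathcal O[\mathcal U]$. Hence each $U\in\mathcal U$ of exponent $b$ satisfies
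$$(\ell-b\varkappa)U=\mathcal O[\text{members of }\mathcal U\text{ of exponent}>b]+x\,\mathcal O[\mathcal U].\tag{7.11}$$
Lemmas 7.1 and 7.2, together with Step 1, give
$$(\ell+i\varkappa)\,\partial_x^i\mathring\nabla^{k-i}w=\mathcal O[\mathcal U]+x\,\mathcal O[\mathcal W].\tag{7.12}$$

Four members of $\mathcal U$ have exponent $b\geq0$, and we estimate them without transport. Below, $G^2\lesssim\mathbb D$, and the implicit constants in front of $\delta$ are independent of $\delta$.

- *The terms $\mathring\nabla^kP_0$ and $\partial_x\mathring\nabla^{k-1}P_0$.* Equations (7.4) and (7.7) prescribe the curl and the trace of $P_0$, which form an elliptic system on each sphere. Differentiate it $k-1$ times, with at most one $\partial_x$. The elliptic estimate bounds both terms by $C\delta\|\mathcal U\|+G$.
- *The term $\mathring\nabla^kh_0$.* By (7.7), the pair $(w,H)$ gives an elliptic system for $h_0$. So $\|\mathring\nabla^kh_0\|\lesssim\|\mathring\nabla^{k-1}w\|+\delta\|\mathcal U\|+G$. By (7.10), (7.8) and Proposition 6.4, $\|\mathring\nabla^{k-1}w\|\le\delta\|\mathcal W\|+G$.
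- *The term $\mathring\nabla^kP_1$.* By (7.5), it equals $\mathcal O[\partial_x\mathring\nabla^{k-1}P_0,\mathring\nabla^kh_0]+x\,\mathcal O[\mathcal U]$.

After absorption, all four are bounded by $G$ plus $C\delta$ times the norm of $\mathcal W$ and of the members of $\mathcal U$ with $b\le-1$. List those members by decreasing exponent, followed by $\mathcal W$. Then (7.11) and (7.12) verify the hypothesis of Lemma 7.3. This completes the induction.

**Step 4: the frame.** By (4.2), $(\ell+\varkappa)\mathfrak f=x\,\mathcal O[\mathfrak f]+\mathcal O[h,P]$. Lemma 7.3 controls $\partial^{\le N}\mathfrak f$.

**Step 5: the region $x\geq\delta$.** Let $\mathcal J$ be the collection
$$\partial^{\le N}(h,P,\mathfrak f),\qquad\partial^{\le N-1}\dot R,\qquad\partial^{\le N-1}\partial_xw,\qquad\partial^{\le N+1}\mathfrak t .$$
By (4.2), (5.1), (7.2) and Lemmas 7.1 and 7.2, on all of $r_+\le r\le R$ we have the pointwise bound
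$$|\ell\mathcal J|+|\partial^N\dot R|\lesssim|\mathcal J|+|\partial^{\le N}\psi| .\tag{7.13}$$

Choose $T_0$ with $e^{-\varkappa T_0}x(R)\le\delta$. For $T\in[T_0,T_0+1]$, the backward flow of $\ell$ for time $T$ carries $\Sigma_t$ into $\{x\le\delta\}$. For $t\ge T_0+1$, Grönwall's inequality along this flow and Steps 1–4 give
$$\|\mathcal J\|^2_{L^2(\Sigma_t)}\lesssim\mathbb D(t-T)+\int_{t-T}^t\|\psi\|_N^2\,ds .$$
Average over $T$ and use (7.9) to bound the right side by $C\,\mathbb D(t)$. For $t\le T_0+1$, integrate (7.13) from the initial data instead. Finally, (7.13) bounds $\partial^N\dot R$. Thus $\mathbb E^N\lesssim\mathbb D$. ∎
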